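\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\done}[1]{\hfill$\Box_{\ref{#1}}$\medskip}
\newcommand{\ind}{\mathrel{\downarrow}}
\newcommand{\nind}{\mathrel{\not\downarrow}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\Mon}{\mathfrak{C}}
\newcommand{\Mat}{\mathcal{M}}
\title{Stable subsets of arbitrary structures are weakly benign}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

When a subset $A$ of an $L$-structure $M$ is named by a new predicate, types over $A$ may split. Baizhanov and Baldwin \cite{BaBa}, studying when such an expansion remains stable, isolated the following limit on the splitting.

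\begin{definition}
$A$ is {\em weakly benign} in $M$ if any two finite tuples of $M$ with the same strong type over $A$ have the same type over $A$ in $(M,A)$. It is {\em benign} if equality of their $L$-types over $A$ suffices.
\end{definition}

Bouscaren proved that elementary submodels of superstable structures are benign (see \cite{Bo} and \cite[Section 2]{BBS}). Baizhanov, Baldwin and Shelah \cite{BBS} found a subset of an $\omega$-stable structure which is not benign. They proved that every subset of a superstable structure is weakly benign, and conjectured the same for stable structures. We show that no hypothesis on the theory of $M$ is needed. It is enough that $A$ itself take no part in an order.

\begin{definition}
A {\em ladder} of length $n$ for $\varphi(x,z)$ is a sequence $(m_i,e_i)_{i<n}$ such that $\varphi(m_i,e_j)$ holds just when $i<j$. The set $A$ is {\em stable in} $M$ if for each $L$-formula there is a bound on the length of ladders with the $m_i$ from $M$ and the $e_i$ from $A$.
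\end{definition}

\begin{theorem}\label{main}
Let $M$ be any structure, let $A$ be stable in $M$, and let $M^*$ be an expansion of $(M,A)$ by arbitrary relations on $A$. Finite tuples with the same strong type over $A$ in $M$ have the same type over $A$ in $M^*$. In particular, $A$ is weakly benign in $M$.
\end{theorem}

The set $A$ need not lie in a stable definable set, and there is no smallness hypothesis of the kind used in \cite{BaBe,CZ}. The theorem applies, for example, to the following sets.
\begin{enumerate}
\item Any subset of a stable structure. This is the conjecture of \cite{BBS}.
\item Any indiscernible set in an NIP structure. Indeed, in an infinite indiscernible ladder the tuples $e_i$ would form an indiscernible set, and permuting them would give the independence property.
\item Any subset of a trivially valued subfield $k$ of an algebraically closed valued field. On a finite dimensional $k$-space the valuation is described by a flag of subspaces. So, by quantifier elimination, each formula cuts out on $k^n$ a Boolean combination of boundedly many equations of bounded degree.
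\end{enumerate}
Definability of all types over $A$ would not be enough. In $(\mathbb{R},<)$ the points $0$ and $1$ have the same strong type over $A=(-\infty,0)$, but only one of them is $\sup A$.

As in \cite{BBS}, we extend an elementary map over $\acl^{\eq}(A)$ and count dimensions. But neither regular types nor the forking calculus of a stable theory is available. Section 1 builds an independence relation which sees only the interaction of tuples with $A$. Section 2 shows that an elementary map can be extended to suitable tuples of weight one. Section 3 shows that these tuples suffice to realize the remaining types one formula at a time, and Section 4 assembles the proof.

Several tools have known ancestors. Lemma~\ref{free} adapts standard facts on generically stable types \cite{HP}, and null tuples are a variant of locally isolated types \cite{Sh}. Our patterns give generically stable partial types in the sense of Simon \cite{Si}. The independence relation is a relative of that of Kaplan, Ramsey and Simon \cite{KRS}, who also use the device of a longest independent sequence inside one formula. Lemma~\ref{tame}(2) is modeled on Hyttinen's decomposition of types of finite weight in stable theories \cite{Hy}.

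\section{Independence relative to a stable set}

\begin{lemma}\label{acl}
Let $A$ be stable in $M$ and let the $L^{\eq}$-formula $\alpha(z',z)$ have boundedly many solutions $z'$ for each $z$. Let $A_\alpha$ be the set of solutions of the formulas $\alpha(z',e)$ with $e$ from $A$. Then each formula has a bound on the length of ladders $(m_i,e'_i)$ with $e'_i\in A_\alpha$.
\end{lemma}
Proof. Otherwise an elementary extension of $(M,A)$ contains an indiscernible sequence $(m_i,e_i,e'_i)_{i\in\mathbb{Z}}$ with $e_i$ from the predicate, $\alpha(e'_i,e_i)$, and $\varphi(m_i,e'_j)$ just when $i<j$. The sequence $(m_i)_{i<j}$ is indiscernible over $\acl^{\eq}(e_j)$. So for $j,k>0$ the formula $\exists z'(\alpha(z',e_j)\wedge\varphi(m_0,z')\wedge\neg\varphi(m_k,z'))$ fails just when $k<j$, a contradiction. \done{acl}

Stability of $A$ and equality of strong types over $A$ pass to reducts of $M$ and to elementary extensions of $(M,A)$. So we may assume that the languages are countable and that $M^*$ is $\aleph_1$-saturated. {\em Through the proof of Theorem~\ref{extend} we write $M$ for $M^{\eq}$ and $A$ for $\acl^{\eq}(A)$.} The countably many nonempty sets $A_\alpha$ are the {\em pieces} of $A$. They are definable in $M^*$ and are closed under finite products and under the operation of Lemma~\ref{acl}.

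\begin{notation}
\begin{enumerate}
\item Types and formulas are those of $L$, in a monster model $\Mon\succ M$. Tuples are countable. A {\em base} is a set $C=AB$ with $B$ a tuple; where a tuple is expected, $C$ stands for $B$.
\item An {\em $A$-variable} is a variable with a piece assigned to it. Values `in $A$' for it are taken from that piece. If $z$ consists of $A$-variables, the {\em trace} of $\psi(x,z)$ at a tuple $x$ is $\{e\in A:\psi(x,e)\}$, and $x$ {\em omits} $\psi$ if the trace is empty.
\item A tuple $W$, with pieces assigned to its coordinates, is {\em free over} $C\supseteq A$ if $\tp(W/C)$ is finitely satisfiable in $A$. A {\em free family} over $C$ is one in which each member is free over $C$ together with the other members.
\end{enumerate}
\end{notation}

We allow $z$ to be empty. Omitting finitely many formulas amounts to omitting one. If $W$ is free over $C$, it fails to be free over $Cx$ just when $\psi(x,W)$ holds for some $\psi$ over $C$ omitted by $x$.

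\begin{fact}\label{local}
Let $R\subseteq X\times Y$ have a bound on the length of its ladders.
\begin{enumerate}
\item For an ultrafilter $\mathcal U$ on $Y$, the set $\{x:R(x,\cdot)\in\mathcal U\}$ is a finite Boolean combination of sets $R(\cdot,e)$, $e\in Y$ {\rm\cite[Lemma 1.2.2]{Pi}}.
\item There is no infinite binary tree of parameters $e\in Y$ all of whose finite paths, read as conjunctions of conditions $R(x,e)$ and $\neg R(x,e)$, are satisfiable {\rm\cite[Lemma 6.7.9]{Ho}}.
\end{enumerate}
\end{fact}

\begin{lemma}\label{free}
\begin{enumerate}
\item If $W$ is free over $A$, then $\tp(W/A)$ has a unique global extension $s$ finitely satisfiable in $A$, the {\em free type} of $W$. Free types commute, and each has a defining scheme $d_s$ over a countable subset of $A$.
\item For each $\varphi(x,z)$ there is $\delta(z,z')$ such that every trace of $\varphi$ is defined in $A$ by $\delta(z,h)$ for some $h\in A$.
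\item For each $\varphi(x,z',z)$ there is $k$ with the following property. For any $m$ and any free family $(W_i)$ over $A$, at most $k$ of the $W_i$ satisfy a formula $\varphi(m,e,z)$, $e\in A$, which is not in their free type.
\item If $(C_\alpha)_{\alpha<\omega_1}$ is a continuous chain of bases and $(W_\alpha)_{\alpha<\omega_1}$ is a free family over $A$, then some $W_\alpha$ is free over $C_\alpha$.
\item If $W$ is free over $C$ and $C_0\subseteq C$ is countable, $\tp(W/C_0)$ is realized in $A$.
\end{enumerate}
\end{lemma}
Proof. (1) Definability is Fact~\ref{local}(1), and a definable type commutes with a finitely satisfiable one. Let $s,s'$ be two such extensions. All products of $n$ factors from $\{s,s'\}$ agree over $A$, since a factor which is to be changed can be realized first. If $\varphi(m,z)\in s\setminus s'$, it follows that $\varphi$ shatters a Morley sequence of $s$. Finite satisfiability then gives long ladders in $A$.

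(2) By uniqueness and compactness each trace is defined by a formula over $A$. This argument applies in every elementary extension of $\Mon$ with the pieces named. Compactness and the usual coding of cases give one $\delta$.

(3) Suppose $W_1,\dots,W_n$ satisfy such formulas, with parameters $e_i$. Let $\delta$ define the trace of $\varphi(m,z',z)$. The tuples $V_i=e_iW_i$ form a free family and satisfy $\varphi\wedge\neg\delta$, which we write $\chi(m',v)$ and which has no solution in $A$. For each $j$ the formula $\exists x(\bigwedge_{i\le j}\neg\chi(x,v_i)\wedge\bigwedge_{i>j}\chi(x,V_i))$ holds for all $v_{\le j}$ in $A$, hence for $V_{\le j}$. Finite satisfiability of $\tp(V_1\dots V_n/A)$ now gives a ladder of length $n$ for $\chi$.

(4) By (3), only countably many $W_\alpha$ fail to be free over any one base. Apply Fodor's lemma.

(5) This follows from (2) and the saturation of $M^*$. \done{free}

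Thus the free families over $C$ are the realizations over $C$ of products of free types. By (2), a complete type over a base is axiomatized by the omission of countably many formulas. From now on $C$ is a base. A {\em bounded} formula is built from $L$-formulas by Boolean connectives and quantifiers over pieces.

\begin{lemma}\label{compact}
A countable set of bounded formulas over $C$ which is finitely satisfiable in $\Mon$ is satisfiable in $\Mon$.
\end{lemma}
Proof. Let $C=AB$. Treating $B$ as further variables and adding axioms for $\tp(B/A)$, we may assume $C=A$. Replace each $L$-formula $\varphi(x,z)$ by $\delta_\varphi(z,h_\varphi)$ from Lemma~\ref{free}(2), with $h_\varphi$ unknown. Add the countably many conditions saying that the formulas $\varphi(x,e)\leftrightarrow\delta_\varphi(e,h_\varphi)$, for all $\varphi$ and $e\in A$, are finitely consistent. The resulting conditions on the $h_\varphi$ are finitely satisfiable in $M^*$, so they are satisfied there. They describe the type of a solution. \done{compact}

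\begin{lemma}\label{isol}
For nonempty $X\subseteq S_x(C)$ there are $p\in S_x(C)$ and a countable $\Sigma\subseteq p$ such that no member of $X$ other than $p$ contains $\Sigma$, and each formula omitted by $p$ is omitted by a member of $X$. In particular $p$ is in the closure of $X$.
\end{lemma}
Proof. Let $C=AB$ and list the formulas $\varphi_j(x,z)$ over $B$. By Fact~\ref{local}(2) there are successively stronger formulas $\theta_j$ over $C$ such that the members of $X$ containing $\theta_j$ exist and all have the same $\varphi_j$-trace. These traces define $p$. Let $\Sigma=\{\theta_j:j<\omega\}$. \done{isol}

\begin{definition}
A tuple $x$ is {\em null} over $C$ if every tuple free over $C$ is free over $Cx$. A {\em dominator} of $x$ over $C$ is a tuple $W$, free over $C$, with $x$ null over $CW$. We write $x\ind_Cy$ if some dominator of $x$ over $C$ is free over $Cy$. Otherwise $x$ {\em depends} on $y$ over $C$.
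\end{definition}

If $x$ is null over $C$ and $y$ is null over $Cx$, then $xy$ is null over $C$. By Lemma~\ref{free}(1), a tuple null over $C$ is null over $CF$ for every $F$ free over $C$.

\begin{lemma}\label{null}
\begin{enumerate}
\item A countable consistent set of formulas over $C$ has a realization null over $C$.
\item If $x$ is null over $C$ and omits a formula $\psi$ over $C$, then so does every solution of some formula in $\tp(x/C)$ omit $\psi$. Hence $\tp(x/C)$ is implied by a countable subset, and it is realized in $M$ if $C\subseteq M$.
\item Every tuple has a dominator over $C$.
\end{enumerate}
\end{lemma}
Proof. (1) By Lemma~\ref{isol}, extend the set to a countable $\Sigma$ which implies a complete type. Suppose that a realization $x$ omits $\psi$ while $\psi(x,E)$ holds for a free $E$. By Lemma~\ref{free}(5), $\Sigma$ is consistent with $\psi(x,e)$ for some $e\in A$, a contradiction.

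(2) The set $\tp(x/C)\cup\{z\mbox{ is free over }C\}\cup\{\psi(x,z)\}$ is inconsistent, and its middle part holds of all $z$ in $A$. Use compactness.

(3) Otherwise choose $W_\alpha$, $\alpha<\omega_1$, free over $CW_{<\alpha}$ but not over $CxW_{<\alpha}$. This contradicts Lemma~\ref{free}(4). \done{null}

By (1) and (2), a type null over $C$ has a realization which is also null over each base in a given finite chain above $C$.

\begin{lemma}\label{calc}
\begin{enumerate}
\item $x\ind_Cy$ if and only if every tuple free over $C$ has a $Cx$-conjugate free over $Cy$. For $x$ free over $C$, it holds just when $x$ is free over $Cy$.
\item The relation $\ind$ is symmetric and passes to subtuples. If $x\ind_Cy$, then for any $y'$ some $Cy$-conjugate $x'$ of $x$ has $x'\ind_Cyy'$.
\item If $x\ind_Cy$ and $x\ind_{Cy}y'$, then $x\ind_Cyy'$. The second hypothesis holds whenever $y'$ is null over $Cy$.
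\item $x\ind_Cx$ if and only if $x$ is null over $C$.
\end{enumerate}
\end{lemma}
Proof. The condition in (1), applied to a dominator, gives $x\ind_Cy$. Conversely let $W$ be a dominator of $x$ free over $Cy$, and let $E$ be free over $C$. Conjugate $E$ over $Cy$ so that $W$ is free over $CyE$. By commutation $E$ is free over $CW$, hence over $Cx$. This proves the condition with $x$ and $y$ exchanged, and so gives both (1) and symmetry. The rest follows directly from (1), symmetry and the extension of free types. \done{calc}

We use these rules without comment. We shall not assume that independence survives moving a subtuple into the base, or that two null tuples are jointly null.

A finite family of tuples is {\em independent} over $C$ if it has a free family of dominators over $C$. An infinite family is independent if its finite subfamilies are.

\begin{lemma}\label{fam}
Over $C$ the following hold for finite families.
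\begin{enumerate}
\item $(X,y)$ is independent if and only if $y\ind_CU$ for some free family $U$ of dominators of $X$. If $x_i\ind_Cx_{<i}$ for all $i$, then $(x_i)$ is independent.
\item Given finitely many independent families, we can assign to each tuple $x$ occurring in them one dominator, of prescribed type over $Cx$, so that each of the families receives a free family of dominators.
\end{enumerate}
\end{lemma}
Proof. The first assertion restates the definition, and the second follows by induction and extension. For (2), start with separate dominators for the separate families. Treat the tuples $x$ in turn. Take $W$ of the prescribed type, independent over $Cx$ from all the current dominators. In each family containing $x$, we have $x\ind_CU$ for the dominators $U$ of the other members. By transitivity $W$ is free over $CU$, so it can replace the dominator of $x$. \done{fam}

\begin{definition}
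A {\em pattern} $\pi=(\rho,s)$ consists of a countable set of formulas $\rho(x,z)$ and a free type $s(z)$. It is {\em over} a countable set $C_0$ if $\rho$ and $d_s$ are. A tuple $x$ is {\em $\pi$-generic} over $C\supseteq C_0$ if $\rho(x,W)$ holds for some $W\models s|C$, called a {\em witness}.
\end{definition}

By compactness, $x$ is generic over $C$ just when it satisfies no {\em small} formula
$$\forall z(\rho'(x,z)\to\varphi(m,z))\wedge\neg d_s\varphi(m)$$
with $\rho'$ a finite conjunction from $\rho$ and $m\in C$. So genericity over $C$ amounts to omitting countably many formulas. The {\em product} of patterns $(\rho_i,s_i)$ is $(\bigcup_i\rho_i(x_i,z_i),\bigotimes_i s_i)$.

A {\em pattern of} $p=\tp(x/C)$ consists of the free type of a dominator $W$ and a countable $\rho$ over $C$ such that $\rho(x,W)$ is contained in and implies $\tp(x/CW)$. Then $x'$ is generic over $Cy$ just when $x'\models p$ and $x'\ind_Cy$. By Lemma~\ref{fam}, $(x_i)$ is generic over $Cy$ for the product of patterns of types $p_i$ just when $x_i\models p_i$ and $((x_i),y)$ is independent. By compactness, infinite independent families also have free families of dominators.

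\begin{lemma}\label{spec}
Let $\pi_i=(\rho_i,s_i)$ be finitely many patterns over $C_0\subseteq C$, and let $x$ have subtuples $x_i$ which are $\pi_i$-generic over $CF$. Then $\tp(x/CF)$ is consistent with $\bigcup_i(\rho_i(x_i,z_i)\cup s_i(z_i))$. Hence, if $F'\equiv_{C_0}F$ and $C'\supseteq C_0F'$ is any base, there is $x'$ with $x'F'\equiv_{C_0}xF$ and each $x'_i$ $\pi_i$-generic over $C'$.
\end{lemma}
Proof. Choose witnesses $W_i$. For any $D$, conjugate $x\bar W$ over $CF$ to be independent from $D$ over $CF$. Each $W_i$ is then free over $CFD$. The second assertion follows by invariance over $C_0$. \done{spec}

We call this {\em specializing} $F$ to $F'$. We can always take $F'$ null over $C$, and if $F$ is free over $C$ we can take $F'$ in $A$. It is understood that $C_0$ contains the parameters of any countably many formulas we wish to keep. In particular, a failure of genericity is kept by keeping a small formula.

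More generally, let $\Pi$ be a consistent set of formulas over $\Mon$, in $x$ and perhaps other variables, which is invariant over a countable subset of $C$. Call $x$ {\em $\Pi$-generic} over $C'\supseteq C$ if $\tp(x/C')\cup\Pi$ is consistent. By Lemma~\ref{spec}, this covers being generic for each of finitely many patterns while satisfying countably many formulas over $C$. A generic $x$ is {\em pure} over $C$ if some countable subset of $\tp(x/C)$ determines this type among the generic ones.

\begin{lemma}\label{pure}
Pure tuples exist. If $x$ is pure over $C$ and $\Pi$-generic over $Cy$, then $x\ind_Cy$.
\end{lemma}
Proof. Existence is Lemma~\ref{isol}. Let $\Sigma$ determine $\tp(x/C)$. Choose a dominator $E$ of $y$ over $C$, conjugated over $Cy$ so that $x$ is generic over $CyE$. Suppose $\psi(x,E)$ holds for some $\psi$ omitted by $x$. By Lemma~\ref{free}(5) and invariance, $\Pi\cup\Sigma$ is consistent with $\psi(x,e)$ for some $e\in A$. This contradicts purity. So $E$ is free over $Cx$. \done{pure}

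A countable family $\bar w$, independent over $C$, {\em dominates} $y$ if $y\ind_CE$ whenever $(\bar w,E)$ is independent. It suffices to check this for free $E$. A single tuple $w$ dominates $yw$ just when $y$ is null over $Cw$.

\begin{lemma}\label{dom}
Let $\bar w$ dominate $y$ over $C$.
\begin{enumerate}
\item Any countable $\tau\subseteq\tp(y\bar w/C)$ has a realization $y'\bar w'$ with $y'\equiv_Cy$ and each $w'_i\equiv_Cw_i$, such that $\bar w'$ is independent and dominates $y'\bar w'$.
\item If $y$ omits $\psi$ and $\Sigma\subseteq\tp(y/C)$ is countable, then some realization of $\Sigma$ omitting $\psi$ is dominated by an independent family $(w'_i)_{i\in J}$ with $J$ finite and $w'_i\equiv_Cw_i$.
\end{enumerate}
\end{lemma}
Proof. Let $\sigma$ be the product of patterns of the types of the $w_i$. If $y$ omits $\psi$, the following set is inconsistent:
$$\tp(y\bar w/C)\cup\{z\mbox{ free over }C\}\cup\{\bar w\mbox{ $\sigma$-generic over }Cz\}\cup\{\psi(y,z)\}.$$
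Apply compactness and let $z$ range over $A$. We get a finite $J$ and $\theta_\psi\in\tp(y\bar w_J/C)$ such that $y'$ omits $\psi$ whenever $\theta_\psi(y',\bar w'_J)$ holds with $\bar w'_J$ generic over $C$. For (1), apply Lemma~\ref{pure} to $\sigma$, $\tau$ and the $\theta_\psi$ for countably many $\psi$ axiomatizing $\tp(y/C)$. For (2), apply it to $\Sigma$, $\theta_\psi$ and the product over $J$. \done{dom}

So if one tuple $w$ dominates $y$, then $\tp(y/C)$, together with any countable part of $\tp(y/Cw)$, has a realization null over $Cw$. If $Cw\subseteq M$, it has one in $M$.

\begin{lemma}\label{one}
Let $B,D$ be subtuples of $x$. Suppose that $(w_1,\dots,w_n,B)$ is independent over $C$ and $(w_1,\dots,w_n,D)$ is not. For any countable $\tau\subseteq\tp(x/C)$ there are $j$, $w\equiv_Cw_j$ and $x'\models\tau$ with $B'\equiv_CB$, $D'\equiv_CD$, $w\ind_CB'$ and $w\nind_CD'$.
\end{lemma}
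Proof. Take $j$ least with $(w_{\le j},D)$ dependent. Lemma~\ref{fam}(2) gives dominators $F$ of $w_{<j}$ with $D\ind_CF$ and $(w_j,B,F)$ independent. By the choice of $j$, $w_j\nind_CFD$. Specialize $F$ into $A$, using a pattern for $D$ and a product pattern for $(w_j,B)$. \done{one}

\section{Types of weight one}

The {\em weight} of $y$ over $C$ is the supremum of the sizes of finite independent families all of whose members depend on $y$. Passing to dominators, we need only consider free families. Weight zero means null. A type over $A$ of weight one is {\em basic}.

\begin{lemma}\label{wone}
Let $y$ have weight one over $C$.
\begin{enumerate}
\item If $y\ind_CB$ and $B_1\ind_{CB}B_2$, then $y\ind_CBB_1$ or $y\ind_CBB_2$.
\item If $X$ is a finite family and $(X,y)$ and $(X,B_1,B_2)$ are independent over $C$, then so is $(X,y,B_1)$ or $(X,y,B_2)$.
\item If $y\nind_Cd$, then $d$ dominates $y$.
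\end{enumerate}
\end{lemma}
Proof. (1) Suppose not. Passing to dominators, we may assume that $B_1,B_2$ is a free family over $CB$. Specialize $B$ to a null tuple $B'$, using patterns for $y$ and for $B_1B_2$. As $B'$ is null over $CB'_i$, the new $y'$ depends on both $B'_1$ and $B'_2$, a contradiction. For (2), apply (1) to dominators given by Lemma~\ref{fam}(2). Part (3) is immediate. \done{wone}

Fix a basic type $t$. Call a set of its realizations {\em $B$-independent} if together with the tuple $B$ it forms an independent family over $A$. A hereditary family of finite sets is a matroid as soon as the augmentation axiom holds for sets $I,J$ with $|I\setminus J|=1$ and $|J\setminus I|=2$ \cite[Theorem 39.1]{Sc}. So by Lemma~\ref{wone}(2), $B$-independence defines a matroid $\Mat_B$. For empty $B$ we write $\Mat$; it has no loops.

\begin{lemma}\label{mat}
\begin{enumerate}
\item Let $X$ be the set of $AD$-conjugates of finitely many realizations of $t$, each depending on $D$ over $A$. Then $X$ has finite rank in $\Mat$. If $D\ind_AB$, every independent subset of $X$ is $B$-independent.
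\item The closure of a set in $\Mat$ is contained in its closure in $\Mat_B$.
\end{enumerate}
\end{lemma}
Proof. (1) Let $(\rho,s)$ be a pattern of $t$. There is a formula over $AD$, not in $s$, which is satisfied by all witnesses of all members of $X$. So Lemma~\ref{free}(3) bounds the rank. Take a basis with a free family of dominators, and conjugate these over $AD$ to be independent from $B$ over $AD$. By transitivity this basis is $B$-independent. By Lemma~\ref{wone}(2), $B$-independence is preserved when one element of a basis is exchanged. Hence it holds for all bases.

(2) Let $y$ be in the $\Mat$-closure of a finite independent set $Y$, and let $Y_0$ be an $\Mat_B$-basis of $Y$. If $y$ is not in the $\Mat_B$-closure, then $y\ind_AD$ for a free family $D$ of dominators of $(Y_0,B)$. Every member of $Y$ depends on $D$, by the maximality of $Y_0$. By (1), $(Y,y)$ is independent, a contradiction. \done{mat}

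A {\em pure completion} of $t$ over $C$ is the type over $C$ of a tuple $u$ which is pure for a pattern of $t$. For such $u$,
$$u\ind_Cy\quad\mbox{if and only if}\quad u\ind_ACy.$$
By Lemma~\ref{wone}(1), $u$ has weight one over $C$. By Lemma~\ref{isol}, a pure completion extends to a pure completion over any larger base. The next lemma takes the place of stationarity. It is where we use that $A$ is algebraically closed.

\begin{lemma}\label{par}
Let $w\models t$ with $w\ind_AC$, and let $q$ be a pure completion of $t$ over $C$. Then $q$ has a realization $u$ such that $(u,w,C)$ is dependent over $A$.
\end{lemma}
Proof. Let $W$ be a dominator of $w$ over $A$ and let $X$ be the set of $AW$-conjugates of $w$. It has finite rank in $\Mat$, so it has finitely many connected components. A component with basis $Y$ consists of those $y\in X$ for which $(Y,y)$ satisfies some small formula of the product pattern. By compactness the components are relatively definable. As the partition is $AW$-invariant, it is induced by an $AW$-definable finite equivalence relation. Let $\alpha\in\acl(AW)$ be the class of $w$.

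Since pieces are closed under the operation of Lemma~\ref{acl}, $W\alpha$ is free over $A$. It is a dominator of $w$, because freeness over a set implies freeness over its algebraic closure. Replacing $W$ by $W\alpha$, we may assume that $X$ is connected. Let $m$ be its rank.

Choose a basis $(w,\bar y)$ of $X$ and dominators $U$ of $\bar y$ forming a free family over $Aw$. Conjugate over $Aw$ so that $W\bar yU\ind_{Aw}C$. Then $W$ is free over $C$ and $U$ is free over $Cw$. So $X$ has rank at least $m-1$ in $\Mat_{Cw}$, where $w$ is a loop. For any $\Mat$-basis $(w,Z)$ of $X$, Lemma~\ref{mat}(2) shows that $Z$ spans $X$ in $\Mat_{Cw}$. Thus $Z$ is $Cw$-independent.

As $W$ is free over $C$, there is a realization $u$ of $q$ in $X$. If $u=w$ we are done. Otherwise there is a circuit $\{u,w\}\cup Z$ in $X$, with $u,w\notin Z$. We have just seen that $Z$ is $Cw$-independent, and $Z\cup\{u\}$ is $C$-independent by Lemma~\ref{mat}(1). By Lemma~\ref{fam}(2), $Z$ has a free family $F$ of dominators over $A$ with $F$ free over $Cw$ and $u\ind_ACF$. Since $(Z,u,w)$ is dependent, $(u,w)$ is not generic over $CF$ for the square of a pattern of $t$. Specialize $F$ into $A$, using a pattern of $\tp(w/C)$ for $w$ and a pattern of $t$ for $u$, and keeping the countable set which determines $q$. \done{par}

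Say that $t$ {\em meets} $d$ over $C$ if some $w\models t$ has $w\ind_AC$ and $w\nind_ACd$. For instance, $t$ meets each of its realizations which is independent from $C$.

\begin{corollary}\label{meet}
Let $q$ be any pure completion of $t$ over $C$. Then $t$ meets $d$ over $C$ if and only if some realization of $q$ depends on $d$ over $C$. Such a realization is dominated by $d$.
\end{corollary}
Proof. One direction is purity. For the other, let $w$ show that $t$ meets $d$ and take $u$ from Lemma~\ref{par}. If $u\ind_Cd$, then $u$ has a dominator $U$ over $A$ which is free over $Cd$. Now $w\nind_ACU$ and $w\nind_ACd$, contrary to Lemma~\ref{wone}(1). The last assertion is Lemma~\ref{wone}(3). \done{meet}

\begin{lemma}\label{down}
If $y$ has weight one over $C=Aa$, then some basic type meets $y$ over $C$.
\end{lemma}
Proof. Let $\pi=(\rho(a,y,z),s)$ be a pattern of $\tp(y/C)$. As $y$ is not null, we may assume that $\rho$ contains a formula $\varphi(a,y,z)\wedge\neg d_s\varphi(a,y)$. Fix $W_0\models s|A$. Take a maximal set of basic types $t_i$ such that each has a realization depending on $W_0$, while any two realizations of distinct $t_i$ are independent. By Lemma~\ref{one}, realizations of distinct $t_i$ form an independent family. So the set is countable, by Lemma~\ref{free}(4). Let $A_0\subseteq A$ be countable, with $\pi$ over $A_0a$ and with $d_s$ and patterns $\pi_i$ of the $t_i$ over $A_0$.

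Take $a^*\equiv_{A_0}a$ null over $A$. Put $C^*=Aa^*$, let $\pi^*$ be the conjugate pattern, and let $y^*$ be pure over $C^*$ for $\pi^*$. The tuple $x^*=a^*y^*$ depends over $A$ on a witness $W$ of $y^*$.

We claim that $x^*$ has weight one over $A$. Suppose it depends on both members of a free family $E_1,E_2$. By purity $y^*$ is not generic over $C^*E_j$, so $\rho(a^*,y^*,z)$ implies a formula $\varphi_j(z)\notin s$ over $C^*E_j$. Let $I_j$ be a free family over $C^*$ of realizations of $s$ satisfying $\varphi_j$, of the largest possible size. It is finite by Lemma~\ref{free}(3), and $y^*$ is not generic over $C^*I_j$. Conjugating $I_j$ over $C^*E_j$, we arrange $I_1\ind_{C^*}I_2$. Let $m\in A$ be the further parameters of the two small formulas. Specialize $a^*m$ over $A_0$ to some $am'$, applying Lemma~\ref{spec} to $y^*WI_1I_2$ and the free types of $W$ and of $I_1I_2$. We obtain $y'\equiv_Cy$ with $y'\ind_Cm'$, and $I'_1\ind_{Cm'}I'_2$ with $y'\nind_Cm'I'_j$ for both $j$. This contradicts Lemma~\ref{wone}(1).

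By maximality, $x^*$ depends on a realization $w$ of some $t_i$. By purity, $(y^*,w)$ is not generic over $C^*$ for $\pi^*\times\pi_i$. Specialize as before, keeping a witness for $y^*$ and a witness for $w$ each free, and taking $m'$ null over $C$. We obtain $y'\equiv_Cy$ and $w'\models t_i$ with $w'\ind_AC$, such that $(y',w')$ is not $(\pi\times\pi_i)$-generic over $Cm'$, hence not over $C$. If $w'$ had a witness $U$ free over $Cy'$, then $y'$ would have one free over $CU$, which is impossible. So $t_i$ meets $y'$, and therefore $y$. \done{down}

Call a basic type $t$ {\em large} if $t(M)$ has infinite rank in $\Mat$.

\begin{lemma}\label{transfer}
Let $t$ be basic and let $a\equiv_Ab$ be tuples of $M$. Suppose that $t$ is large, or that some $c\in t(M)$ has $c\ind_Aa$. Then some $d\in t(M)$ has $d\ind_Ab$, and every pure completion of $t$ over $Ab$ is realized in $M$.
\end{lemma}
Proof. The last assertion follows from the first by Corollary~\ref{meet}. Genericity over $Ab$ requires the omission of countably many formulas. By Lemma~\ref{free}(3), applied to witnesses, each is omitted by all but finitely many members of an independent set. So for large $t$, saturation gives $d$.

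Now let $\bar y$ be a finite basis of $t(M)$, and suppose each of its members depends on $b$. By Lemma~\ref{mat}(1), $(\bar y,E)$ is independent for every $E$ free over $Ab$. So no small formula $\eta(\bar y,z)$ of the product pattern holds of such an $E$. By the compactness argument of Lemma~\ref{null}(2), a countable $\Sigma(\bar y,b)\subseteq\tp(\bar y/Ab)$ implies that all these formulas are omitted. That is, it implies that $\bar y$ is an independent family of realizations of $t$. Add to $\Sigma$ small formulas showing that each $y_i$ depends on $b$. Let $\bar y'\in M$ realize $\Sigma(\bar y,a)$. By Lemma~\ref{mat}(1), $(\bar y',c)$ is independent, so the rank of $t(M)$ exceeds the length of $\bar y$. This is a contradiction. \done{transfer}

\begin{lemma}\label{tower}
Let $w$ be any tuple. For $1\le i\le k$ let $u_i$ realize pure completions of a basic type both over $C$ and over $Cwu_{<i}$. Then $(w,u_1,\dots,u_k)$ is independent over $C$ and dominates $w\bar u$.
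\end{lemma}
Proof. Independence holds since $u_i\ind_Cwu_{<i}$. Let $E$ be free with $(w,\bar u,E)$ independent. Take dominators $U_i$ of $u_i$ over $C$ such that $U_1,\dots,U_k,E$ is a free family over $Cw$. If $U_i,\dots,U_k,E$ is a free family over $Cwu_{<i}$, then $u_i\ind_ACwu_{<i}U_{>i}E$. By purity $U_{>i}E$ is then free over $Cwu_{\le i}$. By induction $E$ is free over $Cw\bar u$. \done{tower}

\section{Approximating a type}

Say that $x$ {\em solves} a formula $\psi(y,z)$ over $C$ if some tuple null over $Cx$ omits $\psi$. By Lemma~\ref{null}, this means that all solutions of some consistent formula $\theta(y,x)$ over $Cx$ omit $\psi$. For fixed $\theta$, the latter condition says that $x$ omits a certain formula. Quantifying over the parameters from $A$, we also see that solving $\psi$ is a countable disjunction of bounded formulas.

Write $y\preceq_Cx$ if $x$ solves every formula over $C$ omitted by $y$. This relation depends only on the two types. It is transitive by the remarks just made, and it holds if $x$ dominates $y$. If $y\preceq_Cx$ and $Cx\subseteq M$, then $\tp(y/C)$ is realized in $M$, by saturation.

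For basic $t$, write $t\preceq_Cx$ if $w\preceq_Cx$ for some $w\models t$ with $w\ind_AC$. By Corollary~\ref{meet}, we can then take $w$ to realize any pure completion of $t$.

\begin{lemma}\label{up}
If $t\preceq_Cx$ and $x\ind_CD$, then $t\preceq_{CD}x$.
\end{lemma}
Proof. Let $w$ show that $t\preceq_Cx$. Fix a pure completion of $t$ over $CD$ and a formula $\psi$ which it omits. By Corollary~\ref{meet}, every $w'\equiv_Cw$ with $w'\ind_CD$ solves $\psi$ over $CD$. The condition $w'\ind_CD$ says that $D$ is generic over $Cw'$ for a pattern of $\tp(D/C)$, so it is a countable set of bounded formulas. By Lemma~\ref{compact}, the hypothesis $w'\equiv_Cw$ can be weakened to the omission of one formula $\psi'$ omitted by $w$. Choose $w'$ omitting $\psi'$, null over $Cx$ and over $CDx$. Then $w'\ind_CD$. So $w'$ solves $\psi$ over $CD$, and hence so does $x$. \done{up}

Let $y$ omit a formula $\psi$ over $C$. Its {\em $\psi$-weight} over $C$ is the largest size of a free family over $C$ of solutions of $\psi(y,z)$. By Lemma~\ref{free}(3) this has a finite bound depending only on $\psi$. A {\em configuration} is a pair $(y,\bar w)$ such that $y$ omits $\psi$ and $\bar w$ is a countable independent family dominating $y\bar w$ over $C$. The member $w_j$ is {\em anchored} if $\psi(y,e)$ holds for some $e$ free over $C$ with $e\ind_{Cw_j}y$.

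\begin{lemma}\label{remove}
Let $(y,\bar w)$ be a configuration.
\begin{enumerate}
\item The number of anchored members is at most the $\psi$-weight of $y$.
\item If $w_j$ is not anchored, it can be {\em removed}. That is, any countable $\tau\subseteq\tp(y\bar w/C)$ has a realization $y'\bar w'$ such that $w'_j$ is null over $C$, $w'_i\equiv_Cw_i$ for $i\ne j$, and $(y',\bar w'_{\ne j})$ is a configuration.
\end{enumerate}
\end{lemma}
Proof. (1) Take finitely many anchored members and replace them in turn by solutions of $\psi(y,z)$, keeping the family independent. When $w_j$ is reached, let $U$ be a free family of dominators of the others with $w_j\ind_CU$. Conjugate its $e$ over $Cw_jy$ so that $e\ind_{Cw_j}U$. Then $e\ind_CU$, as required.

(2) Let $\sigma$ be the product pattern of $\bar w_{\ne j}$. Suppose that $e$ is free over $C$ and $\bar w_{\ne j}$ is $\sigma$-generic over $Cw_je$. Choose a dominator $F$ of $e$ over $Cw_j$ with $\bar w_{\ne j}$ generic over $Cw_jeF$. Then $(\bar w,F)$ is independent, so $F$ is free over $Cy\bar w$. Hence $e\ind_{Cw_j}y$, and $\psi(y,e)$ must fail.

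As in Lemma~\ref{dom}, compactness now gives $\theta\in\tp(y\bar w/C)$ such that $y'$ omits $\psi$ whenever $\theta(y',\bar w')$ holds and $\bar w'_{\ne j}$ is generic over $Cw'_j$. Specialize $w_j$ to a null tuple, keeping $\tau$, $\theta$ and $\sigma$-genericity. Then apply Lemma~\ref{pure} to $\sigma$, $\tau$, $\theta$ and a countable set implying the type of that null tuple. Since the resulting $w'_j$ is null, genericity over $C$ gives genericity over $Cw'_j$. \done{remove}

\begin{lemma}\label{single}
Let $(w_1,\dots,w_n)$, $n\ge1$, be independent over $C$ and dominate $x$. If $y$ has weight one over $C$ and $y\preceq_Cx$, then $y\preceq_Cw_i$ for some $i$.
\end{lemma}
Proof. Say that $J\subseteq\{1,\dots,n\}$ {\em suffices} for $\psi$ if some tuple omitting $\psi$ is dominated by an independent family $(w'_i)_{i\in J}$ with $w'_i\equiv_Cw_i$. Take a minimal nonempty $J$ which suffices for all formulas omitted by $y$. We need $|J|=1$. Otherwise choose $\psi$, omitted by $y$, for which no proper nonempty subset of $J$ suffices.

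The $\psi$-weight of $y$ is at most one. Being a free family over $C$ is expressed by countably many bounded formulas. So by Lemma~\ref{compact} there is $\psi'$, omitted by $y$, such that every tuple omitting $\psi'$ omits $\psi$ and has $\psi$-weight at most one. As $J$ suffices for $\psi'$, Lemma~\ref{dom}(1) gives a configuration for $\psi$, indexed by $J$, with at most one anchored member. Removing another member contradicts the choice of $\psi$. \done{single}

\begin{definition}
\begin{enumerate}
\item A tuple $x$ is {\em good} over $C$ if every basic $t\preceq_Cx$ is large. A basic type is good over $C$ if the realizations of its pure completions over $C$ are.
\item A tuple $y$ is {\em tame} over $C$ if there are basic types $t_1,\dots,t_k$, $k\ge0$, good over $C$, with the following property. Whenever $u_i\models t_i$ and $u_i\ind_ACu_{<i}$ for all $i$, the type $\tp(y/C)$ has a realization null over $Cu_1\dots u_k$.
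\end{enumerate}
\end{definition}

By Corollary~\ref{meet}, it suffices in (1) to test one pure completion. Good basic types are large, and null tuples are tame.

\begin{lemma}\label{good}
\begin{enumerate}
\item If $y\preceq_Cx$ and $x$ is good over $C$, so is $y$.
\item A tuple dominated by a finite nonempty independent family of good tuples is good.
\item If $wy$ is good over $C$, then $y$ is good over $Cw$.
\item A basic type good over $Cw$ is good over $C$.
\end{enumerate}
\end{lemma}
Proof. Part (1) is transitivity, and (2) is Lemma~\ref{single}. For (3), note that $t\preceq_{Cw}y$ implies $t\preceq_Cwy$. For (4), let $u$ realize pure completions over both $C$ and $Cw$. Then $u\ind_Cw$, and Lemma~\ref{up} applies. \done{good}

\begin{lemma}\label{tame}
\begin{enumerate}
\item If $w$ is good and of weight one over $C$, and $y$ is tame over $Cw$, then $y$ is tame over $C$.
\item A good tuple of finite weight is tame.
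\end{enumerate}
\end{lemma}
Proof. (1) Let $t_1,\dots,t_k$ show that $y$ is tame over $Cw$. They are good over $C$. By Lemma~\ref{down} some basic $t_0$ meets $w$. By Corollary~\ref{meet} and Lemma~\ref{wone}(3), $w$ and a realization of a pure completion of $t_0$ dominate each other. So $t_0$ is good over $C$.

Let $u_i\models t_i$ with $u_i\ind_ACu_{<i}$ for $0\le i\le k$. By Corollary~\ref{meet}, $u_0$ dominates a realization of $\tp(w/C)$. So there is $w'\equiv_Cw$ null over each $Cu_0\dots u_i$. Then $u_i\ind_ACw'u_{<i}$ for $i\ge1$. Hence $\tp(y/C)$ has a realization null over $Cw'u_1\dots u_k$, and so one null over $Cw'u_0\dots u_k$. The latter is null over $Cu_0\dots u_k$.

(2) We use induction on the weight $n$ of $y$, for all bases. Let $n\ge1$, let $(\rho,s)$ be a pattern of $\tp(y/C)$, and let $E_1,\dots,E_n$ be a free family with small formulas $\eta_i(y,E_i)$. Let $s'$ be the free type of $E_2\dots E_n$. Let $\Pi$, in the variable $w$ and the auxiliary variables $y,z,v=v_2\dots v_n$, consist of $\rho(y,z)$, $s(z)$, $\eta_1(y,w)$, the $\eta_i(y,v_i)$ for $i\ge2$, and all formulas
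$$\varphi(m,w,v)\leftrightarrow d_{s'}\varphi(m,w),\qquad m\in\Mon.$$
A tuple $w$ is $\Pi$-generic over $CF$ just when the $\eta_i$ can be satisfied using some $V\models s'|CFw$ and some $y'\equiv_Cy$ with $y'\ind_CF$. Only the `if' direction needs proof. Given $D$, conjugate successively so that $w\ind_{CF}D$, $V\ind_{CFw}D$ and $y'\ind_{CFwV}D$. Then $V\models s'|CFwD$ and, by transitivity, $y'\ind_CFD$.

In particular $E_1$ is generic over $C$. Let $w$ be pure. It depends on a corresponding $y'$, so it is not null. Suppose it depends on both members of a free family $F_1,F_2$. Choose $y',V$ for $w$ with $V$ free over $CwF_1F_2$. By purity $w$ is not generic over $CF_j$, so $y'\nind_CF_j$. Then $F_1,F_2,V_2,\dots,V_n$ show that $y'$ has weight greater than $n$. Therefore $w$ has weight one.

Apply Lemma~\ref{pure} to $\eta_1$ and patterns of $\tp(y/C)$ and $\tp(w/C)$. We may thus assume that $y\nind_Cw$, and that any tuple independent from each of $y$ and $w$ is independent from $yw$. Since $y$ dominates $w$, it dominates $yw$. So $w$ and $yw$ are good over $C$, and $y$ is good over $Cw$. Given a free family over $Cw$ whose members depend on $y$ over $Cw$, its members also depend on $y$ over $C$, and $w$ can be added to it. So $y$ has weight less than $n$ over $Cw$. Use the induction hypothesis and (1). \done{tame}

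\begin{lemma}\label{self}
Let $p\in S(C)$ have weight at least $n$. There is a countable independent family of at least $n$ realizations of $p$ which dominates some $y\models p$, with $y$ depending on each member.
\end{lemma}
Proof. Suppose that $X$ is a countable family, $E$ is free, $(X,E)$ is independent, and $y\models p$ depends on $E$ and on each member of $X$. We show that $E$ can be replaced by a realization of $p$, keeping the individual types of $y$ and the members of $X$, and small formulas for the dependences between them. Let $U$ be a free family of witnesses for $X$ with $E\ind_CU$. As in Lemma~\ref{mat}(1), there is a finite independent family $\bar w$ of $CE$-conjugates of $y$ of largest size, and we can choose it with $(\bar w,U)$ independent. By maximality $(\bar w,y)$ is dependent. Apply Lemma~\ref{one} with $x=yXU$, $B=U$ and $D=y$.

Starting with a free family of size $n$, we replace all its members in this way. As long as the family does not dominate $y$, we add a free $E$ showing this and replace it. At limit stages we use compactness, since the requirements (the type $p$, independence, and the small formulas) form a partial type. By Lemma~\ref{free}(4) the process stops before $\omega_1$. \done{self}

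We come to the central result. Given a countable set $\Sigma(y)$ of formulas over $C$ and a formula $\psi(y,z)$ over $C$, a {\em solution} is a realization of $\Sigma$ which omits $\psi$.

\begin{theorem}\label{approx}
If some solution is good over $C$, then some solution is tame over $C$.
\end{theorem}
Proof. We use induction, for all $C$ and $\Sigma$ at once, on a bound $n$ for the $\psi$-weights of the solutions. Suppose that $y_0$ is a good solution and that no solution is tame. Below, $\Sigma'$ is any countable set of formulas over $C$ containing $\Sigma$.

\begin{claim}\label{anchor}
Let $(y,\bar w)$ be a configuration with $y\models\Sigma'$ and $\bar w$ a finite family of good tuples. If the member $w$ is anchored, then some solution satisfying $\Sigma'$ is tame over $Cw$.
\end{claim}
Proof. By Lemma~\ref{good}, $y$ is good over $Cw$. Let $e$ show that $w$ is anchored. Let $\Lambda=\tp(y/C_0)$, where the countable set $C_0\subseteq Cw$ contains the parameters of $\Sigma'$, $\psi$ and a pattern of $\tp(e/Cw)$. Suppose $y'\models\Lambda$ omits $\psi$, and $\bar E$ is a free family over $Cw$ of solutions of $\psi(y',z)$. Specializing $y$ to $y'$ gives $e'\equiv_{Cw}e$ with $\psi(y',e')$ and $e'\ind_{Cw}\bar E$. Then $(e',\bar E)$ is a free family over $C$. So $y'$ has $\psi$-weight less than $n$ over $Cw$, and the induction hypothesis applies to $\Lambda$. \done{anchor}

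\begin{claim}\label{copy}
Let $p\in S(C)$ be the type of a good tuple. If a solution satisfying $\Sigma'$ is dominated by a finite independent family of realizations of $p$, then some solution satisfying $\Sigma'$ is dominated by a single realization of $p$.
\end{claim}
Proof. Form a configuration by Lemma~\ref{dom}(1). Keeping $\Sigma'$, remove members until some member $w$ is anchored. This must happen, since a solution dominated by the empty family would be null and so tame. By Claim~\ref{anchor} a solution satisfying $\Sigma'$ is tame over $Cw$, say through $t_1,\dots,t_k$. Let $u_i$ realize pure completions of $t_i$ over $C$ and over $Cwu_{<i}$. Each $u_i$ is good and of weight one over $C$. There is a solution $y\models\Sigma'$ null over $Cw\bar u$, and $(y,(w,u_1,\dots,u_k))$ is a configuration by Lemma~\ref{tower}.

No $u_i$ is anchored, for otherwise Claim~\ref{anchor} and Lemma~\ref{tame}(1) would give a solution tame over $C$. So we can remove one of them, keeping $\Sigma'$. The same argument applies to the new configuration. After $k$ removals only a realization of $p$ is left. \done{copy}

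Let $X$ be the set of types of solutions $y\preceq_Cy_0$, and apply Lemma~\ref{isol}. The resulting type $p$ is in the closure of $X$, so its realizations are solutions. Each formula it omits is omitted by a member of $X$, and so is solved by $y_0$. Thus $p\in X$, and some countable $\Sigma'$ with $\Sigma\subseteq\Sigma'\subseteq p$ is contained in no other member of $X$. The realizations of $p$ are good and not tame. By Lemma~\ref{tame}(2), $p$ has infinite weight.

By Lemmas~\ref{self} and \ref{dom}(1), there is a configuration $(y,\bar w)$ in which $y$ and all the members realize $p$, and more than $n$ members depend on $y$. One of these, $w_j$, is not anchored. Remove it, keeping $\Sigma'$ and a formula $\eta(y,w_j)$ which is small for a pattern of $p$. In the result $w'_j$ is null and $\eta(y',w'_j)$ holds, so $y'$ does not realize $p$. Choose $\theta\in\tp(y'/C)\setminus p$. By Lemma~\ref{dom}(2) and Claim~\ref{copy}, some solution satisfying $\Sigma'\cup\{\theta\}$ is dominated by one realization of $p$. Its type lies in $X$, contains $\Sigma'$ and differs from $p$. This is a contradiction. \done{approx}

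\section{Extending elementary maps}

\begin{theorem}\label{extend}
If $a,b,c$ are tuples of $M$ and $a\equiv_Ab$, then $ac\equiv_Abd$ for some $d$ in $M$.
\end{theorem}
Proof. We first enlarge $a$ and $b$.

\begin{claim}\label{enlarge}
We may assume that no basic type meets $c$ over $Aa$.
\end{claim}
Proof. Build continuous increasing sequences of tuples $a_\alpha\equiv_Ab_\alpha$ in $M$, beginning with $a$ and $b$. Suppose a basic $t$ meets $c$ over $Aa_\alpha$. By Corollary~\ref{meet} and Lemma~\ref{dom}, a pure completion of $t$ over $Aa_\alpha$ has a realization $u_\alpha\in M$ with $u_\alpha\nind_Aa_\alpha c$. By Lemma~\ref{transfer} its conjugate over $Ab_\alpha$ is realized in $M$. Add the two realizations to $a_\alpha$ and $b_\alpha$. If this went on for $\omega_1$ steps, the $u_\alpha$ would be independent over $A$. They would have a free family of dominators $W_\alpha$ with no $W_\alpha$ free over $Aa_\alpha c$, contrary to Lemma~\ref{free}(4). \done{enlarge}

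\begin{claim}\label{cgood}
The tuple $c$ is now good over $C=Aa$.
\end{claim}
Proof. Let $t\preceq_Cc$. We choose $u_1,u_2,\dots$ in $M$, with $u_i$ realizing pure completions of $t$ over $C$ and over $Cu_{<i}$. Suppose $\bar u=u_1\dots u_k$ is chosen. As $t$ does not meet $c$, every realization of $\tp(u_i/C)$ is independent from $c$. By Lemma~\ref{one}, $(u_1,\dots,u_k,c)$ is independent over $C$. By Lemma~\ref{tower}, $\bar u\ind_Cc$. Lemma~\ref{up} gives $t\preceq_{C\bar u}c$, so every pure completion of $t$ over $C\bar u$ is realized in $M$ and we can choose $u_{k+1}$. Thus $t$ is large. \done{cgood}

Let $g$ be an automorphism of $\Mon$ over $A$ with $g(a)=b$. Let $\psi$ be a formula over $C$ omitted by $c$. By Theorem~\ref{approx} it is omitted by a tuple tame over $C$, say through $t_1,\dots,t_k$. These types are large, so Lemma~\ref{transfer} gives $u_i\in t_i(M)$ with $u_i\ind_Abu_{<i}$. Since $g$ fixes each $t_i$, the formula $g(\psi)$ is omitted by a tuple null over $Ab\bar u$, and hence by a tuple of $M$. By the saturation of $M^*$, the type $g(\tp(c/C))$ is realized in $M$. \done{extend}

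We return to the original meanings of $M$ and $A$.

\medskip
Proof of Theorem~\ref{main}. By Theorem~\ref{extend}, the finite maps which are elementary over $\acl^{\eq}(A)$ form a back-and-forth system in $M$. They preserve the atomic formulas of $M^*$ with parameters from $A$, since a term whose value lies in $A$ has the same value on both sides. So they preserve all formulas of $M^*$ over $A$. \done{main}

\begin{corollary}\label{embed}
If $A$ is stable in $M$, then its predicate is stably embedded in the theory of $M^*$.
\end{corollary}
Proof. We may assume that the language is countable and that $M^*$ is $\aleph_1$-saturated and strongly $\aleph_1$-homogeneous. Let $X\subseteq A^n$ be defined in $M^*$ with a parameter $m$. By Lemma~\ref{free}(2), the strong $L$-type of $m$ over $A$ is preserved by all automorphisms of $M^*$ which fix a certain countable $A_0\subseteq\acl^{\eq}(A)$. By Theorem~\ref{main} these automorphisms preserve $X$, so $X$ is definable in $M^*$ over $A_0$. Hence $X$ has finitely many conjugates over some finite subset of $A$. Finitely many points of $A^n$ distinguish it from the other conjugates, so $X$ is definable over $A$. \done{embed}

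\end{document}
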